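\documentclass[12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\del}{\partial}
\newcommand{\define}{\textbf}

\begin{document}

\title{The Thurston norm via immersions without triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Cooper, Tillmann and Worden that transversely oriented normal surfaces compute the unit ball of the Thurston norm of a cusped hyperbolic 3--manifold. The main observation is that admissible coordinates can be realised by immersions without triple points, so that cut-and-paste replaces Gabai's theorem on the singular norm. The proof uses compact surfaces in truncated tetrahedra and is the same for every first Betti number.
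\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be an orientable cusped hyperbolic 3--manifold of finite volume. Cooper, Tillmann and Worden~\cite{CTW} showed how to compute the unit ball of the Thurston norm of $M$ from an ideal triangulation. The purpose of this paper is to prove their theorem using only cut-and-paste arguments and the basic properties of the norm.

We truncate the tetrahedra and work with compact normal surfaces. Euler characteristic and homology class are then read off by counting cells. The key step, in Section~\ref{sec:normal}, realises each admissible transversely oriented coordinate by an immersion \emph{without triple points}: where the surface has several parallel sheets, those that point the same way can be kept disjoint, and there are only two ways to point. In Section~\ref{sec:double} we remove the double curves, which bounds the norm from above. In Section~\ref{sec:algorithm} we normalise a norm-minimising surface while keeping its boundary as short as possible, which shows that the bounds are sharp. The outcome is the main theorem of \cite{CTW}.

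\begin{theorem}[{\cite[Theorem 1]{CTW}}]\label{thm:main}
Suppose that the compact orientable 3--manifold $\Mbar$ has non-empty boundary, and that its interior $M$ carries a complete hyperbolic metric of finite volume. There is an algorithm, based on transversely oriented normal surfaces, which takes a $0$--efficient ideal triangulation $\tri$ of $M$ and returns the unit ball of the Thurston norm on $H_2(\Mbar,\del\Mbar;\RR)$.
\end{theorem}

The precise form is Theorem~\ref{thm:ball}, which gives the ball as the convex hull of an explicit finite set.

The proof in \cite{CTW} uses spun-normal surfaces. It needs generalised angle structures to compute Euler characteristic, and Walsh's theorem~\cite{Walsh} to normalise surfaces that are not virtual fibres. It appeals to Gabai's theory of taut foliations~\cite{Gabai} twice, for the equality of the singular and embedded norms and for the behaviour of the norm under finite covers. The case $b_1(M)=1$ is handled separately by Dehn filling. None of these ingredients is needed here. In exchange we use more coordinates per tetrahedron. We do not reprove the description of the ball in spun-normal quadrilateral coordinates that \cite{CTW} gives for $b_1(M)\ge2$, and we make no claim about speed in practice.

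The closest earlier work is that of Cooper and Tillmann~\cite{CT} on closed manifolds. Transversely oriented coordinates, the shape of the formula in Theorem~\ref{thm:ball} and the convexity argument are theirs, and their upper bound also rests on Gabai's theorem. An earlier algorithm of Tollefson and Wang~\cite{TW} uses embedded surfaces. It depends on their structure theorem for the faces of the projective solution space that carry least weight taut surfaces, which we do not need. The norm can also be obtained from twisted Alexander polynomials~\cite{FV} or from taut sutured manifold hierarchies~\cite{Cigna}.

Our other tools are classical. Lemma~\ref{lem:double} adapts Thurston's proof of the triangle inequality~\cite{Thurston}. That double curves are easy to remove when there are no triple points is familiar from the proof of Dehn's lemma by Shapiro and Whitehead~\cite{SW}. The normalisation is that of Kneser and Haken~\cite{Haken}, and orienting the discs that meet the boundary has a precedent in work of Lackenby~\cite{Lackenby}. What appears to be new is Proposition~\ref{prop:realise}(2), together with its use in place of Gabai's theorem.

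\section{Transversely oriented normal surfaces}\label{sec:normal}

Throughout, $\Mbar$ and $\tri$ are as in Theorem~\ref{thm:main}. Since $M$ is hyperbolic, $\del\Mbar$ is a union of incompressible tori. That $\tri$ is \define{$0$--efficient} means that it contains no embedded normal 2--sphere~\cite{JR}.

Fix an orientation of $\Mbar$, so that orientations and transverse orientations of surfaces correspond. We identify $H_2(\Mbar,\del\Mbar)$ with $H^1(\Mbar)$ by Poincar\'e--Lefschetz duality. All surfaces are compact, and all immersions and embeddings are proper.

\subsection{Truncated triangulation}

Cutting off the ideal vertices of $\tri$ decomposes $\Mbar$ into truncated tetrahedra, which we call \define{cells}. A cell has four hexagonal faces and four triangular faces. The hexagons are glued in pairs, and the triangles triangulate $\del\Mbar$. An edge is a \define{boundary edge} if it lies in $\del\Mbar$, and an \define{interior edge} otherwise. When we speak of objects in a cell or a face, we mean that cell or face before any gluing.

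A \define{normal arc} in a face joins interior points of two distinct edges. A \define{normal disc} is a properly embedded disc in a cell whose boundary is a union of normal arcs and meets each edge of the cell at most once (see \cite[\S2.2]{JR}). The points where it meets the edges are its \define{corners}. The \define{type} of an arc or disc is its class under normal isotopy, that is, isotopy preserving each vertex, edge and face. A disc type is determined by a cyclic sequence of distinct edges, so there are finitely many. A normal disc that misses the boundary edges is an ordinary normal triangle or quadrilateral of $\tri$.

Each type has two transverse orientations, giving two \define{oriented types}. A transverse orientation of a disc induces one on each of its arcs, and a direction along the edge at each of its corners.

An immersed surface is \define{normal} if it misses the vertices, is transverse to the edges and faces, and is cut by the faces into normal discs. If it is transversely oriented, its \define{coordinate} is the vector that counts its discs of each oriented type.

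\subsection{The matching equations}

Let $x$ assign a real number to each oriented disc type. For each hexagon of $\Mbar$ and each oriented arc type in it, there is a \define{matching equation}: counted with the multiplicities $x$, the discs on the two sides of the hexagon have the same number of arcs of that oriented type.

Let $C$ be the cone of non-negative solutions. It contains the coordinate of every transversely oriented normal immersion. The \define{projective solution space} $P$ is the set of points of $C$ with coordinate sum one. It is a compact polytope with rational vertices.

The \define{support} of $x\in C$ is the set of oriented types on which it is positive. We call $x$ \define{admissible} if
\begin{itemize}
\item[(A1)] in each cell, the unoriented types that occur in the support have pairwise disjoint representatives; and
\item[(A2)] no boundary edge of $\Mbar$ is crossed in both directions by types in the support.
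\end{itemize}
Both conditions depend only on the support, and they persist when the support shrinks.

\subsection{Euler characteristic and homology map}

By the matching equations, $x\in C$ puts a well-defined number of arcs in each face of $\Mbar$, and a well-defined number of corners of each direction on each edge. These numbers are linear in $x$. Define
\[
\chi^*(x)=\#\text{corners}-\#\text{arcs}+\#\text{discs}.
\]
Assign to each oriented edge the signed number of corners on it. This is a cellular 1--cocycle, because the two ends of an arc make opposite contributions to the boundary of its face. Let $h(x)\in H^1(\Mbar;\RR)$ be its class. The maps $\chi^*$ and $h$ are linear, and a transversely oriented normal immersion $\Sigma\to\Mbar$ with coordinate $x$ satisfies
\begin{equation}\label{eq:linear}
\chi(\Sigma)=\chi^*(x)\qquad\text{and}\qquad[\Sigma]=h(x).
\end{equation}

\subsection{Immersions without triple points}

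Call an immersion \define{simple} if it is self-transverse, has no triple points, and has no double points on $\del\Mbar$. Its double points then form finitely many disjoint circles, the \define{double curves}.

\begin{proposition}\label{prop:realise}
Let $x\in C$ be admissible and integral.
\begin{enumerate}
\item There is an embedded normal surface $F$, possibly one-sided, with as many discs of each unoriented type as $x$ prescribes. In particular, $\chi(F)=\chi^*(x)$.
\item There is a simple transversely oriented normal immersion with coordinate $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (A1), the prescribed discs can be placed disjointly in each cell. After a normal isotopy in each cell, the corners are equally spaced along the edges and the arcs are straight. Such a system of disjoint arcs in a face is determined by the number of arcs of each type. By the matching equations, the discs therefore fit together to form $F$.

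(2) Thicken each interior edge $e$ to a thin \emph{tube} $D^2\times e$, and the remaining part $H$ of each hexagon to a thin \emph{slab} $H\times[0,1]$. What is left of a cell is its \emph{core}. The surface $F$ meets the tubes in discs $D^2\times\{\text{point}\}$, the slabs in strips $\{\text{arc}\}\times[0,1]$, and the cores in one disc for each of its normal discs. Give the discs in the cores transverse orientations, in any way that agrees with $x$. We keep these discs and rebuild the rest of the surface.

\emph{The slabs.} The arcs of $F$ of one type in $H$ are parallel, so they have the form $a\times\{\text{point}\}$ in a rectangle $a\times I\subset H$. The rectangles of different types are disjoint. Consider the box $a\times I\times[0,1]$ in the slab. The discs in the adjacent cores mark points on the sides $I\times\{0\}$ and $I\times\{1\}$ of the square $I\times[0,1]$, and each point is directed up or down along $I$. By the matching equations, the two sides have equally many upward points and equally many downward points.

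Join the $k$th upward point on one side to the $k$th upward point on the other by a straight segment, and do the same for the downward points. Replace the old strips in the box by the strips $a\times\sigma$, where $\sigma$ runs over these segments. The transverse orientations extend over the new strips, and \emph{two strips can meet only if one is directed up and the other down}. If $a$ has an end on $\del\Mbar$, then only one direction occurs by (A2), so the strips in this box are disjoint.

\emph{The tubes.} The surface built so far meets the wall $\del D^2\times e$ of a tube in closed curves transverse to the segments $\{\text{point}\}\times e$. Each curve is transversely oriented in one of the two directions of $e$, so the curves form two families. Since only oppositely directed strips meet, each family consists of disjoint embedded curves. Each curve is therefore the graph of a function $\del D^2\to e$. Cap off the curves of one family with disjoint graphs of functions $D^2\to\operatorname{int}(e)$. Do the same for the other family, making its discs transverse to those of the first.

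The result is a transversely oriented normal immersion. Each disc in a core extends to a normal disc of its original type, so the coordinate is $x$. Self-intersections occur only in the tubes and in boxes that miss $\del\Mbar$. In each of these the surface is the union of two embedded surfaces that meet transversely. Hence the immersion is simple.
\end{proof}

\section{Double curves and the Thurston norm}\label{sec:double}

For an oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi(S_i)\}$ over its components $S_i$. For an integral class $\alpha\in H_2(\Mbar,\del\Mbar)$, let $\|\alpha\|$ be the least value of $\chi_-$ on an embedded oriented surface representing $\alpha$. Thurston~\cite[Theorem~1]{Thurston} showed that $\|\cdot\|$ extends to a seminorm on $H_2(\Mbar,\del\Mbar;\RR)$, and that this is a norm if every embedded oriented sphere, disc, annulus and torus represents zero. This condition holds because $M$ is hyperbolic. We write $\B$ for the unit ball.

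None of the following moves on an oriented surface increases $\chi_-$:
\begin{itemize}
\item \define{surgery}, that is, cutting along a circle and capping off with two discs;
\item capping off a boundary circle with a disc;
\item joining two boundary circles by an annulus.
\end{itemize}
This follows from the additivity of $\chi$ and the bound $\chi\le2$ for connected surfaces.

\begin{lemma}\label{lem:double}
If $\Sigma\to\Mbar$ is a simple immersion of an oriented surface, then $\|[\Sigma]\|\le\chi_-(\Sigma)$.
\end{lemma}

\begin{proof}
Of the four quadrants around a double curve, exactly one lies on the positive side of both sheets. Transport around the curve preserves this quadrant and the orientation of $\Mbar$, so it preserves each sheet. Thus each double curve has two circles of $\Sigma$ as its preimage. Call these the \emph{marked circles}. We argue by induction on the number of double curves.

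Suppose that some marked circle bounds a disc in $\Sigma$, and choose an innermost such disc $D$. Its interior contains no double points, so $D$ is embedded in $\Mbar$. It has a neighbourhood $D\times[-1,1]$ that meets the image of $\Sigma$ only in $D\times\{0\}$ and in the annulus $\del D\times[-1,1]$, which belongs to the other sheet. Replace this annulus by $D\times\{\pm1\}$. This is a surgery on $\Sigma$, so it does not increase $\chi_-$. It preserves the homology class and gives a simple immersion with one double curve fewer, so the induction hypothesis applies.

Suppose now that no marked circle bounds a disc in $\Sigma$. Oriented cut-and-paste along all the double curves gives an embedded oriented surface $S$ with $[S]=[\Sigma]$. Components of $\Sigma$ without marked circles are unchanged. The marked circles cut the other components into pieces with non-empty boundary, none of which is a disc. Each piece therefore has $\chi\le0$. In both $\Sigma$ and $S$ these pieces are glued along circles, so in both they contribute minus the sum of their Euler characteristics to $\chi_-$. Hence $\chi_-(S)=\chi_-(\Sigma)$.
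\end{proof}

\begin{proposition}\label{prop:upper}
Every admissible vertex $v$ of $P$ satisfies $\|h(v)\|\le\max\{0,-\chi^*(v)\}$.
\end{proposition}

\begin{proof}
Let $x$ be a positive multiple of $v$ with integer entries, and let $\Sigma$ be the immersed surface of Proposition~\ref{prop:realise}(2). The coordinates of the components of $\Sigma$ lie in $C$ and sum to $x$. Since $v$ is a vertex, they are all positive multiples of $v$. By \eqref{eq:linear}, the Euler characteristics of the components all have the same sign as $\chi^*(v)$, and so $\chi_-(\Sigma)=\max\{0,-\chi^*(x)\}$. Now apply Lemma~\ref{lem:double} and rescale.
\end{proof}

\section{Normalisation and the algorithm}\label{sec:algorithm}

In the next two subsections we fix a non-zero integral class $\alpha\in H^1(\Mbar)$.

\subsection{Boundary curves}

Among the integral cellular 1--cocycles on $\del\Mbar$ that represent the restriction of $\alpha$, choose $z$ to minimise $|z|=\sum_e|z(e)|$. A \define{curve system} is a transversely oriented closed 1--manifold embedded in $\del\Mbar$ and made of normal arcs. It \define{follows} $z$ if, at every corner, $z$ is positive on the edge oriented in the direction of that corner.

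Place $|z(e)|$ points on each boundary edge $e$, directed according to the sign of $z(e)$. The values of $z$ around a triangle sum to zero, so these points can be joined by disjoint, consistently oriented normal arcs. This gives a curve system $c$, possibly empty, which is dual to $z$ and follows $z$.

\begin{lemma}\label{lem:boundary}
\leavevmode
\begin{enumerate}
\item No non-empty curve system that follows $z$ is null-homologous in $\del\Mbar$.
\item The class $\alpha$ is represented by an embedded oriented surface $S$ with $\chi_-(S)=\|\alpha\|$ and $\del S=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cocycle dual to such a system would be a non-zero coboundary $\delta g$, with $z(e)>0$ whenever $\delta g(e)>0$. Choose a number $s$ strictly between the values of $g$ at the ends of some edge. Let $g'$ be $1$ on the vertices where $g>s$, and $0$ on the others. Then $\delta g'$ is non-zero and takes values in $\{0,\pm1\}$, and $\delta g'(e)=1$ implies $z(e)\ge1$. Hence $|z-\delta g'|<|z|$, contrary to the choice of $z$.

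(2) Call a transversely oriented closed 1--manifold in $\del\Mbar$ \emph{coherent} if, on each torus, its components are essential and all oriented the same way. A coherent 1--manifold is determined up to isotopy by its homology class. By (1), $c$ is coherent.

Take any embedded representative $S$ of $\alpha$ with $\chi_-(S)=\|\alpha\|$. Cap off its inessential boundary curves, innermost first, with discs of $\del\Mbar$ pushed into the interior. Then cap off adjacent, oppositely oriented pairs of boundary curves with annuli in the same way. These moves preserve the class and do not increase $\chi_-$. Afterwards $\del S$ is coherent and homologous to $c$, so an isotopy gives $\del S=c$.
\end{proof}

\subsection{Normal form}

\begin{proposition}\label{prop:normalise}
The surface $S$ of Lemma~\ref{lem:boundary}(2) can be chosen to be normal. Its coordinate is then admissible.
\end{proposition}

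\begin{proof}
Among all such surfaces in general position with respect to the cells, choose $S$ to meet the edges in as few points as possible.

Inside each cell take a sphere parallel and close to the boundary of the cell. Perform surgeries on $S$ along discs in this sphere, innermost first, until $S$ misses the sphere. Then $S$ meets each cell in discs and closed surfaces. Discard all components of $S$ that miss the edges; they are closed and represent zero. These steps do not increase $\chi_-(S)$, and they change neither $[S]$, nor $\del S$, nor the intersection with the edges.

Now $S$ meets each cell in discs. Each disc meets some edge, since otherwise its boundary would lie in a hexagon and it would be half of a discarded sphere.

Suppose that some disc meets an edge $e$ of its cell twice. Among all pairs of points of $e$ that lie on a common disc in this cell, choose a closest pair $p,q$, and let $D$ be their disc. By this choice, $D$ does not meet the segment $pq$ in its interior. Any other disc separates the cell and has $p$ and $q$ on the same side. It thus crosses $pq$ an even number of times, and hence, by the same choice, not at all.

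Since $D$ separates the cell, $S$ crosses $e$ in opposite directions at $p$ and $q$. As $\del S=c$ follows $z$, the edge $e$ must be an interior edge. The discs cut the cell into balls. The segment $pq$ and an arc of $D$ from $p$ to $q$ form a circle in the boundary of one of these balls, and this circle bounds a disc in that ball. Pushing $S$ across this disc fixes $\del S$ and removes two intersections with the edges, a contradiction.

Hence $S$ is normal. Its coordinate satisfies (A1) because $S$ is embedded, and (A2) because $c$ follows $z$.
\end{proof}

\begin{lemma}\label{lem:nonpositive}
Let $x$ be the coordinate of the surface in Proposition~\ref{prop:normalise}. If $y\in C$ is rational and its support is contained in that of $x$, then $\chi^*(y)\le0$.
\end{lemma}

\begin{proof}
We may assume that $y$ is integral. It is admissible, so Proposition~\ref{prop:realise}(1) gives an embedded normal surface $F$ with $\chi(F)=\chi^*(y)$. It suffices to show that no component of $F$ is a sphere, a projective plane or a disc.

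A closed component misses the boundary edges, so it is an ordinary normal surface in $\tri$. Since $\tri$ is $0$--efficient, it is not a sphere. Nor is it a projective plane, as the boundary of its regular neighbourhood would then be a normal sphere.

Each arc of $\del F$ has the type of an arc of $c$. Give it the transverse orientation of that arc. These orientations agree at the corners, where the direction is dictated by $z$. Thus every component of $\del F$ is a curve system that follows $z$, and by Lemma~\ref{lem:boundary}(1) it is essential in $\del\Mbar$. Since $\del\Mbar$ is incompressible, no component of $F$ is a disc.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:ball}
Let $\Mbar$ and $\tri$ be as in Theorem~\ref{thm:main}. The unit ball $\B$ of the Thurston norm is the convex hull $K$ of the finite set
\[
\left\{\frac{h(v)}{|\chi^*(v)|}\;:\;v\text{ is an admissible vertex of }P\text{ and }\chi^*(v)<0\right\}.
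\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} and the convexity of $\B$ give $K\subset\B$.

Conversely, let $\alpha$ be a non-zero integral class. Let $S$ be the normal surface of Proposition~\ref{prop:normalise}, and let $x$ be its coordinate. By Lemma~\ref{lem:nonpositive}, every component of $S$ has $\chi\le0$, so $\|\alpha\|=\chi_-(S)=-\chi^*(x)$.

Write $x=\sum t_iv_i$, where $t_i>0$ and the $v_i$ are vertices of $P$. The support of each $v_i$ is contained in that of $x$. Hence $v_i$ is admissible, and $\chi^*(v_i)\le0$ by Lemma~\ref{lem:nonpositive}. If $\chi^*(v_i)=0$, then $\|h(v_i)\|=0$ by Proposition~\ref{prop:upper}, so $h(v_i)=0$. Summing over the remaining indices, we obtain
\[
\alpha=\sum t_i|\chi^*(v_i)|\cdot\frac{h(v_i)}{|\chi^*(v_i)|}
\qquad\text{and}\qquad
\|\alpha\|=\sum t_i|\chi^*(v_i)|.
\]
Therefore $\alpha/\|\alpha\|\in K$. Such points are dense in $\del\B$ and $K$ is closed, so $\del\B\subset K$. Since $\del\Mbar$ contains a torus, $b_1(M)\ge1$, and so $\B$ is the convex hull of $\del\B$. Hence $\B\subset K$.
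\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Truncate the tetrahedra of $\tri$, list the oriented disc types, and write down the matching equations. Compute the vertices of the rational polytope $P$ and keep the admissible ones. Condition (A2) is read off from the support. Condition (A1) is decided by trying the finitely many orderings of the corners along the edges of each cell. Compute a basis of $H^1(\Mbar;\RR)$ from the cellular cochain complex, and evaluate $\chi^*$ and $h$ on each admissible vertex. This produces the finite set of Theorem~\ref{thm:ball}, whose convex hull is $\B$.
\end{proof}

\begin{remark}
The proofs of Propositions~\ref{prop:realise} and~\ref{prop:upper} use neither hyperbolicity nor $0$--efficiency, and they apply equally to a triangulation of a closed oriented 3--manifold. They therefore also replace the appeal to Gabai's theorem in the proof of the main theorem of~\cite{CT}.
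\end{remark}

\end{document}
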